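\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, left=2.7cm, right=2.7cm, top=3cm, bottom=2.5cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Dens}{\overline{D}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\Cu}{\mathsf{C}}

\title{Two elementary examples on mean equicontinuity\\ and mean sensitivity of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of de los Santos Ba\~nos and Garc\'ia-Ramos: some cellular automaton on a full shift is neither almost mean equicontinuous nor mean sensitive. Our automaton has five symbols and propagates carries in bases $1$ and $2$. A separate rule with four symbols recovers their other result, that an almost mean equicontinuous cellular automaton can fail to have any equicontinuity point.
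\end{abstract}

\section{Introduction}

A dynamical system is \emph{sensitive} if every non-empty open set contains two points whose orbits separate by a fixed amount at some time. It is \emph{almost equicontinuous} if the orbit of a generic point is Lyapunov stable. A transitive system has exactly one of these properties, by a theorem of Akin, Auslander and Berg \cite{AAB}. Measuring the distance between two orbits by its time average leads to \emph{mean sensitivity} and \emph{almost mean equicontinuity}, and transitive systems satisfy the dichotomy for these notions too \cite{LTY,GR}.

For cellular automata (CA), K\r{u}rka \cite{Kurka} showed that the first dichotomy needs no transitivity. De los Santos Ba\~nos and Garc\'ia-Ramos \cite{SG} extended this to CA on transitive subshifts, and discovered that the mean version is false. They first built the Pacman CA, on six symbols, which is almost mean equicontinuous and has no equicontinuity points. Its analysis follows particles as they bounce between doors and collide. A skew product over it, on eighteen symbols, is neither almost mean equicontinuous nor mean sensitive. Later \cite{SG2} they obtained diam-mean versions of both results, by computing the periods of an odometer-like CA and coupling it with a shift; this gives a second proof of the first result. They also observed in \cite{SG3} that T\"orm\"a's uniquely ergodic CA \cite{Torma} is mean equicontinuous but not equicontinuous.

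Here we prove both theorems of \cite{SG} with simpler automata. Theorem \ref{thm:one} gives an almost mean equicontinuous CA without equicontinuity points. Theorem \ref{thm:two}, the main result, gives a CA that is neither almost mean equicontinuous nor mean sensitive. The two proofs are independent. The second one consists of reading a single conservation law in two ways, and it uses nothing beyond the definitions and the elementary inequality \eqref{eq:window}. The resulting CA in fact has no mean equicontinuity point at all (Remark \ref{rem:none}). We make no claim about the diam-mean results of \cite{SG2}.

The general plan is that of \cite{SG}: build filters that make signals rare without ever stopping them, and use a cell that remembers the passage of a signal. One of the two local operations in Section \ref{sec:one} is Gilman's product rule \cite{Gilman} with $0$ and $1$ exchanged. Binary counters in which the digit $2$ is a travelling carry are a standard device (see, for instance, \cite{HS}). Bressaud and Tisseur \cite{BT} used chains of them, together with a count of overflows, to slow down perturbations in a sensitive CA. Our point in Section \ref{sec:two} is that one such binary cell serves both as the filter and as the memory, so that it only remains to add cells with no memory.

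\section{Definitions and preliminaries}

The \textbf{upper density} of $E\subseteq\ZZ_{\geq0}$ is $\Dens(E)=\limsup_{n}\frac1n\,\sharp(E\cap[0,n-1])$. It is finitely subadditive and is unchanged by translating $E$.

\begin{definition}
Let $A$ be a finite alphabet.
\begin{enumerate}
\item The \textbf{full shift} $A^\ZZ$ carries the metric $d(x,y)=2^{-\min\{|i|\,:\,x_i\neq y_i\}}$ for $x\neq y$, and the map $(\sigma x)_i=x_{i+1}$. We write $x_{[i,j]}$ for the word $x_i\dots x_j$.
\item A \textbf{subshift} is a non-empty closed set $X\subseteq A^\ZZ$ with $\sigma X=X$. It is \textbf{transitive} if any non-empty open $U,V\subseteq X$ satisfy $\sigma^{-n}U\cap V\neq\emptyset$ for some $n>0$.
\item A \textbf{cellular automaton} $(X,T)$ is a continuous map $T$ of a subshift $X$ to itself that commutes with $\sigma$. Equivalently, $(Tx)_i$ is a fixed function of $x_{[i-r,i+r]}$ for some $r\geq0$, called a \textbf{radius} of $T$.
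\end{enumerate}
\end{definition}

\subsection{Sensitivity, equicontinuity and dichotomies}

A set is \textbf{residual} if it contains a countable intersection of dense open sets. By Baire's theorem, residual sets are dense. Given a CA $(X,T)$, put
$$\rho(x,y)=\limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}d(T^tx,T^ty).$$
This function satisfies the triangle inequality. The \textbf{$\rho$-diameter} of a set $U$ is $\sup_{y,z\in U}\rho(y,z)$.

\begin{definition}
Let $(X,T)$ be a CA.
\begin{enumerate}
\item We call $x$ an \textbf{equicontinuity point} if $\sup_{t\geq0}d(T^tx,T^ty)\to0$ as $y\to x$, and a \textbf{mean equicontinuity point} if $\rho(x,y)\to0$ as $y\to x$.
\item The CA is \textbf{almost (mean) equicontinuous} if its (mean) equicontinuity points form a residual set.
\item The CA is \textbf{sensitive} if, for some $\e>0$, each non-empty open set contains points $y,z$ with $\sup_{t>0}d(T^ty,T^tz)>\e$.
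\item The CA is \textbf{mean sensitive} if, for some $\e>0$, each non-empty open set has $\rho$-diameter greater than $\e$.
\end{enumerate}
\end{definition}

For completeness we recall the classical dichotomy, in the generality of \cite{SG}. The proof is K\r{u}rka's blocking word argument, and the result is not used later.

\begin{proposition}[\cite{Kurka,SG}]
A CA $(X,T)$ on a transitive subshift is almost equicontinuous exactly when it is not sensitive.
\end{proposition}

\begin{proof}
Small balls around an equicontinuity point rule out sensitivity. Conversely, suppose that $T$ has radius $r$ and is not sensitive. Then there is a non-empty cylinder $W$, on some interval $[-l,l]$ with $l\geq r$, such that $(T^tx)_{[-r,r]}$ is independent of $x\in W$ for each $t\geq0$. By transitivity, the open sets $\bigcup_{p<-k}\sigma^{-p}W$ and $\bigcup_{q>k}\sigma^{-q}W$ are dense for every $k\geq 0$. Let $x$ belong to all of them. Given $k$, choose $p<-k$ and $q>k$ with $\sigma^px,\sigma^qx\in W$. If $y$ agrees with $x$ on $[p-l,q+l]$, then $T^ty$ and $T^tx$ always agree on $[p-r,p+r]$ and on $[q-r,q+r]$. By induction on $t$, they always agree on $[p-r,q+r]\supseteq[-k,k]$. So $x$ is an equicontinuity point.
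\end{proof}

Two points that agree on $[-m,m]$ are within $2^{-m}$ of each other, and $d\leq1$. Hence, for every CA and every $m\geq0$,
\begin{equation}\label{eq:window}
\rho(y,z)\leq 2^{-m}+\sum_{|i|\leq m}\Dens\{t:(T^ty)_i\neq(T^tz)_i\}.
\end{equation}

\section{Example 1: The spread-and-cut CA}\label{sec:one}

Let $A=\{\Sp,\Cu\}\times\{0,1\}$, and write points of $A^\ZZ$ as $x=(g,s)$. We call site $i$ a \emph{spreader} if $g_i=\Sp$ and a \emph{cutter} if $g_i=\Cu$. Define $T(g,s)=(g,s')$, where
$$
s'_i=\begin{cases}
\max(s_{i+1},s_{i+2}) & \text{if } g_i=\Sp,\\
s_{i+1}(1-s_{i+2}) & \text{if } g_i=\Cu.
\end{cases}
$$
We write $T^tx=(g,s^t)$. At both kinds of site,
\begin{equation}\label{eq:both}
s_{[i+1,i+2]}=00\ \Rightarrow\ s'_i=0,\qquad\qquad s_{[i+1,i+2]}=10\ \Rightarrow\ s'_i=1.
\end{equation}

Informally, a block of $1$s that crosses spreaders moves left and grows, so nearby blocks merge. A cutter lets through only the last $1$ of each block.

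\begin{example}
Two signals enter a row of spreaders, and a single one leaves the cutter. Each row shows one time step.
$$
\begin{array}{c|ccccccc}
t&\Cu&\Sp&\Sp&\Sp&\Sp&\Sp&\Sp\\ \hline
0&0&0&0&0&1&0&1\\
1&0&0&1&1&1&1&0\\
2&0&1&1&1&1&0&0\\
3&0&1&1&1&0&0&0\\
4&0&1&1&0&0&0&0\\
5&0&1&0&0&0&0&0\\
6&1&0&0&0&0&0&0
\end{array}
$$
\end{example}

We first check that no word stops all signals.

\begin{proposition}\label{prop:noeq}
$(A^\ZZ,T)$ has no equicontinuity points.
\end{proposition}

\begin{proof}
By \eqref{eq:both}, if $s$ has a rightmost $1$, then this rightmost $1$ moves exactly one site to the left at each step. Given $x$ and $k\geq0$, choose $y$ and $z$ that agree with $x$ on $[-k,k]$ and have their rightmost $1$ at $k+1$ and at $k+2$, respectively. At time $k+2$, the bit at the origin is $0$ for $y$ and $1$ for $z$. Thus $d(T^{k+2}y,T^{k+2}z)=1$, and $k$ was arbitrary.
\end{proof}

Next we show that a cutter followed by many spreaders is rarely active. For $x=(g,s)$, put $\delta_i(x)=\Dens\{t:s^t_i=1\}$.

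\begin{lemma}\label{lem:filter}
Let $n\geq1$. If site $p$ of $x$ is a cutter and sites $p+1,\dots,p+4n$ are spreaders, then $\delta_p(x)\leq1/n$.
\end{lemma}

\begin{proof}
We may take $p=0$. Call a time $t$ \emph{marked} if $s^t_{[1,2]}=10$, that is, if $s_0^{t+1}=1$. For marked $t$ we claim that
\begin{equation}\label{eq:back}
s^{t-k}_{[k+1,\,2k+2]}=1\,0^{k+1}\qquad\text{for }0\leq k\leq\min(t,2n).
\end{equation}
This holds for $k=0$. Suppose it holds for some $k<\min(t,2n)$. The sites in $[k+1,2k+2]$ are spreaders. So the $0$s on $[k+2,2k+2]$ force $0$s on $[k+3,2k+4]$ one step earlier, and the $1$ at $k+1$ then forces a $1$ at $k+2$ at that earlier time. This is \eqref{eq:back} for $k+1$.

Suppose that $t\geq n$ and $t+k$ are both marked, with $1\leq k\leq n$. Going back $k$ steps from $t$ gives $s^{t-k}_{2k+1}=0$, whereas going back $2k$ steps from $t+k$ gives $s^{t-k}_{2k+1}=1$. Hence, from time $n$ on, marked times are more than $n$ apart.
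\end{proof}

\begin{theorem}\label{thm:one}
The CA $(A^\ZZ,T)$ is almost mean equicontinuous, although none of its points is an equicontinuity point. In particular, it is not almost equicontinuous.
\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:noeq}, only almost mean equicontinuity remains. Let $G_\e$ be the union of all open sets of $\rho$-diameter at most $\e$. It is open, and $\bigcap_{k\geq1}G_{1/k}$ is the set of mean equicontinuity points. So it is enough to show that $G_\e$ meets every cylinder on $[-m,m]$ with $2^{-m}<\e$.

Let $U$ be the open set of points of such a cylinder that have cutters at $m+1$ and $m+2$, followed by $4n$ spreaders. Let $x\in U$. Lemma \ref{lem:filter} gives $\delta_{m+2}(x)\leq1/n$. Since $m+1$ is a cutter, $s^{t+1}_{m+1}\leq s^t_{m+2}$, so also $\delta_{m+1}(x)\leq1/n$. By \eqref{eq:both} we have $\delta_i\leq\delta_{i+1}+\delta_{i+2}$ for all $i$. Downward induction yields
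$$\delta_i(x)\leq 2^{m+1-i}/n\leq 2^{2m+1}/n\qquad\text{for }|i|\leq m.$$
The orbits of two points of $U$ can differ at a site of $[-m,m]$ only when one of them has a $1$ there. By \eqref{eq:window}, the $\rho$-diameter of $U$ is at most $2^{-m}+(4m+2)2^{2m+1}/n$. For large $n$ this is less than $\e$, and then $U\subseteq G_\e$.
\end{proof}

\section{Example 2: The carry CA}\label{sec:two}

Consider the five-symbol alphabet
$$B=\{(b,c): b\in\{1,2\},\ c\in\{0,\dots,b\}\},$$
and write points of $B^\ZZ$ as $x=(b,c)$. We say that site $i$ has \emph{base} $b_i$ and holds $c_i$ \emph{chips}. It is \emph{full} if $c_i=b_i$. Put $f_i=1$ if site $i$ is full and $f_i=0$ otherwise. Define $R(b,c)=(b,c')$, where
$$c'_i=c_i-b_if_i+f_{i+1}.$$
Since $0\leq c_i-b_if_i<b_i$, this is a CA on $B^\ZZ$.

In words, a full site empties itself and carries one chip to its left neighbour. A site of base $1$ passes on every chip and remembers nothing. A site of base $2$ passes on every second chip and remembers a parity.

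\begin{example}
Four chips reach site $1$, and they produce two chips at site $0$.
$$
\begin{array}{c|cccccc}
\text{site}&0&1&2&3&4&5\\
\text{base}&2&2&1&1&1&1\\ \hline
t=0&0&0&1&1&1&1\\
t=1&0&1&1&1&1&0\\
t=2&0&2&1&1&0&0\\
t=3&1&1&1&0&0&0\\
t=4&1&2&0&0&0&0\\
t=5&2&0&0&0&0&0
\end{array}
$$
\end{example}

Write $R^nx=(b,c^n)$, and let $N_i(n)$ be the number of times $t\in[0,n-1]$ at which site $i$ is full. Summing the local rule over time gives
\begin{equation}\label{eq:cons}
c_i+N_{i+1}(n)=b_i\,N_i(n)+c_i^n.
\end{equation}
We use this identity first for frequencies and then for total counts.

\begin{lemma}\label{lem:small}
Let $m\geq1$. The open set $U_m$ of points with base $1$ on $[-m,m]$ and base $2$ on $[m+1,2m]$ has $\rho$-diameter at most $(4m+3)2^{-m}$.
\end{lemma}

\begin{proof}
Let $\varphi_i=\limsup_nN_i(n)/n\leq1$. Dividing \eqref{eq:cons} by $n$ gives $\varphi_i=\varphi_{i+1}/b_i$. So every point of $U_m$ has $\varphi_i\leq2^{-m}$ for $|i|\leq m$. A site of base $1$ is either empty or full, so the orbits of two points of $U_m$ can differ at such an $i$ only when one of them is full there. These times have upper density at most $2\cdot2^{-m}$. Now apply \eqref{eq:window}.
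\end{proof}

\begin{lemma}\label{lem:flip}
Let $x=(b,c)$ have $b_0=2$, and let $k\geq1$. There are points $y,z$ that agree with $x$ on $[-k,k]$ and satisfy $(R^ny)_0\neq(R^nz)_0$ for all large $n$.
\end{lemma}

\begin{proof}
For $j\geq0$, modify $x$ to the right of $k$ as follows: give every site base $1$, put one chip on each of the first $j$ sites, and leave the others empty. Call this point $x^{(j)}$, and let $N_i$ be the total number of times that site $i$ is full along its orbit. To the right of $k$ the rule is the shift, so $N_{k+1}=j$.

If $N_{i+1}$ is finite, then so is $N_i$, by \eqref{eq:cons}. In that case site $i$ is not full at large times $n$, so $c_i^n<b_i$ and \eqref{eq:cons} is a division with remainder:
$$N_i=\Big\lfloor\frac{c_i+N_{i+1}}{b_i}\Big\rfloor,\qquad c_i^n=(c_i+N_{i+1})\bmod b_i .$$
This applies in turn to $i=k,k-1,\dots,0$. Adding $qb_i$ to $N_{i+1}$ adds $q$ to $N_i$. Hence changing $j$ from $0$ to $b_1b_2\cdots b_k$ adds exactly $1$ to $N_1$. As $b_0=2$, this changes the eventual value of $c_0^n$. Take $y=x^{(0)}$ and $z=x^{(b_1\cdots b_k)}$.
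\end{proof}

\begin{theorem}\label{thm:two}
The CA $(B^\ZZ,R)$ is not mean sensitive, and it is not almost mean equicontinuous.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:small} there are non-empty open sets of arbitrarily small $\rho$-diameter, so $R$ is not mean sensitive. By Lemma \ref{lem:flip}, every neighbourhood of a point $x$ with $b_0=2$ contains $y,z$ with $\rho(y,z)=1$. One of these is at $\rho$-distance at least $1/2$ from $x$. So the non-empty open set $\{b_0=2\}$ contains no mean equicontinuity point, and such points cannot form a residual set.
\end{proof}

\begin{remark}\label{rem:none}
In fact $R$ has no mean equicontinuity points. If $x$ has base $2$ at some site $p$, then Lemma \ref{lem:flip}, applied to $\sigma^px$, gives $y,z$ arbitrarily close to $x$ with $\rho(y,z)\geq2^{-|p|}$. If all the bases of $x$ are $1$, then replacing the chips far to the right by $000\dots$ and by $111\dots$ gives $y,z$ arbitrarily close to $x$ with $\rho(y,z)=1$.
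\end{remark}

The new state of a site under $R$ depends only on that site and its right neighbour. We do not know whether five symbols are needed for a rule of this shape.

\begin{question}
What is the smallest alphabet on which a CA of the form $(Tx)_i=F(x_i,x_{i+1})$ on the full shift can be neither almost mean equicontinuous nor mean sensitive?
\end{question}

\begin{thebibliography}{99}

\bibitem{AAB}
E.~Akin, J.~Auslander and K.~Berg.
\newblock When is a transitive map chaotic?
\newblock In {\em Convergence in Ergodic Theory and Probability}, pages 25--40. Walter de Gruyter, 1996.

\bibitem{BT}
X.~Bressaud and P.~Tisseur.
\newblock On a zero speed sensitive cellular automaton.
\newblock {\em Nonlinearity}, 20:1--19, 2007.

\bibitem{SG}
L.~de los Santos Ba\~nos and F.~Garc\'ia-Ramos.
\newblock Mean equicontinuity and mean sensitivity on cellular automata.
\newblock {\em Ergodic Theory and Dynamical Systems}, 41, 2021. arXiv:2003.01311.

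\bibitem{SG2}
L.~de los Santos Ba\~nos and F.~Garc\'ia-Ramos.
\newblock Local non-periodic order and diam-mean equicontinuity on cellular automata.
\newblock arXiv:2106.09641, 2021.

\bibitem{SG3}
L.~de los Santos Ba\~nos and F.~Garc\'ia-Ramos.
\newblock Diameter mean equicontinuity and cellular automata.
\newblock arXiv:2106.10301, 2021.

\bibitem{GR}
F.~Garc\'ia-Ramos.
\newblock Weak forms of topological and measure-theoretical equicontinuity: relationships with discrete spectrum and sequence entropy.
\newblock {\em Ergodic Theory and Dynamical Systems}, 37(4):1211--1237, 2017.

\bibitem{Gilman}
R.~H. Gilman.
\newblock Classes of linear automata.
\newblock {\em Ergodic Theory and Dynamical Systems}, 7(1):105--118, 1987.

\bibitem{HS}
B.~Hellouin de Menibus and M.~Sablik.
\newblock Characterisation of sets of limit measures after iteration of a cellular automaton on an initial measure.
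\newblock arXiv:1301.1998, 2013.

\bibitem{Kurka}
P.~K\r{u}rka.
\newblock Languages, equicontinuity and attractors in cellular automata.
\newblock {\em Ergodic Theory and Dynamical Systems}, 17(2):417--433, 1997.

\bibitem{LTY}
J.~Li, S.~Tu and X.~Ye.
\newblock Mean equicontinuity and mean sensitivity.
\newblock {\em Ergodic Theory and Dynamical Systems}, 35(8):2587--2612, 2015.

\bibitem{Torma}
I.~T\"orm\"a.
\newblock A uniquely ergodic cellular automaton.
\newblock {\em Journal of Computer and System Sciences}, 81(2):415--442, 2015.

\end{thebibliography}

\end{document}
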